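\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hD}{\mathbf{h}^D}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\rank}{\operatorname{rank}}

\title{Dynamic Cheeger inequalities for exactly $k$ coherent sets,\\ with constants independent of $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The dynamic Cheeger inequality of Froyland and Kwok provides two coherent sets whose time-averaged boundary size, relative to their mass, is at most $2\sqrt{-\lambda_2}$, where $\lambda_k$ denotes the $k$th eigenvalue of the dynamic Laplacian. For exactly $k$ sets and the eigenvalue $\lambda_k$, the best general bound loses a factor $\sqrt{\log k}$; this was recently proved for graphs by Li.

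We remove the dependence on $k$ in two situations. On a surface, for all weights and all dynamics, there are $k$ disjoint sets with dynamic Cheeger ratio at most $C\sqrt{-\lambda_k}$, where $C$ depends only on the genus. No manifold of higher dimension has this property. In any dimension, the same bound holds whenever $\lambda_{k+1}/\lambda_k\ge2+\eta$, with $C$ depending only on $\eta>0$. The threshold $2$ is sharp. Both results are new even without dynamics, and the first implies a higher-order Cheeger inequality with a universal constant for weighted planar graphs.
\end{abstract}

\section{Introduction}

A flow often contains many material regions, such as eddies, that exchange little with their surroundings. Dynamic isoperimetry, introduced in \cite{F}, describes these regions as sets whose boundaries stay small as the dynamics acts, and locates them with the eigenfunctions of a dynamic Laplacian $\triangle^D$. Froyland and Kwok \cite{FK} developed the theory for weighted Riemannian manifolds and for dynamics that need not preserve volume.

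Write $\lambda_1\ge\lambda_2\ge\cdots$ for the eigenvalues of $\triangle^D$, which are nonpositive. Write $\hD_k$ for the infimum, over $k$ disjoint sets, of the largest ratio of time-averaged boundary size to mass. The dynamic Cheeger inequality \cite[Theorem 4.5]{FK} is
\begin{equation}\label{eq:FK}
 \hD_2\le2\sqrt{-\lambda_2}.
\end{equation}
To find more sets, \cite[Remark 4.6]{FK} recommends the eigengap heuristic: a gap between $\lambda_k$ and $\lambda_{k+1}$ suggests that there are $k$ coherent sets. This raises the question of when \eqref{eq:FK} holds for $k$ sets with a constant that does not grow with $k$.

Most earlier work concerns a weighted graph $G$, its normalised Laplacian eigenvalues $\sigma_k$, and its $k$-way conductance $\varphi_k$. Lee, Oveis Gharan and Trevisan \cite{LOT} proved $\varphi_k\le Ck^2\sqrt{\sigma_k}$ and $\varphi_k\le C\sqrt{\sigma_{2k}\log k}$; see also \cite{LRTV}. Miclo \cite{M} carried bounds of this kind to closed manifolds. Froyland and Rock \cite{FR} deduced, for closed manifolds, that
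\[
 \hD_k\le Ck^3\sqrt{-\lambda_k}\qquad\text{and}\qquad \hD_k\le C\sqrt{-\lambda_{2k}\log(k+1)}.
\]
They also bounded $\hD_k$ by means of any eigenfunction having $k$ nodal domains. Recently Li \cite{Li} proved $\varphi_k\le C\sqrt{\sigma_k\log(k+1)}$, which is optimal for general graphs.

Two bounds in \cite{LOT} have constants independent of $k$, but both give fewer sets than eigenvalues. One is $\varphi_k\le C\sqrt{\sigma_{2k}}$ for planar graphs. The other is the same inequality for any graph with $\sigma_{4k}\ge C(\log k)^2\sigma_{2k}$. Since $\sigma_{2k}/\sigma_k$ can be arbitrarily large, neither controls $\varphi_k$ in terms of $\sigma_k$.

Our main results are the following. If the phase space $M$ is a surface of Euler genus $\gamma$, then
\begin{equation}\label{eq:intro1}
 \hD_k\le C\sqrt{\log(2+\gamma)}\,\sqrt{-\lambda_k}\qquad\text{for every }k.
\end{equation}
In every dimension, and for every $\eta>0$,
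\begin{equation}\label{eq:intro2}
 \lambda_{k+1}/\lambda_k\ge2+\eta\quad\Longrightarrow\quad \hD_k\le C_\eta\sqrt{-\lambda_k}.
\end{equation}
Here $C$ is universal and $C_\eta$ depends only on $\eta$. A bound independent of $k$ as in \eqref{eq:intro1} fails on every manifold of dimension at least three, and \eqref{eq:intro2} is false for $\eta=0$. We prove both inequalities in a stronger form, for disjointly supported functions.

The proofs use several known ideas. The normalised spectral embedding, and its combination with padded partitions of planar metrics \cite{KPR}, come from \cite{LOT}. Gaussian rounding is used in \cite{LRTV}. Enlarging a family of sets in rounds is a strategy of Lau, described in \cite{Li}. Li works in a spectral subspace with little mass on the sets already chosen, and distinguishes sets with one small local eigenvalue from sets with two; both devices have counterparts below. Those arguments take $O(\log k)$ rounds. Here each round recovers a fixed fraction of the \emph{initial} shortfall, so the number of rounds does not depend on $k$.

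Section \ref{sec:primer} recalls the dynamic Laplacian, and Section \ref{sec:iso} sets up the isoperimetric problem for $k$ sets. Section \ref{sec:main} states the theorems. Section \ref{sec:ex} contains the examples showing sharpness and the application to graphs. The longer proofs are in the appendices.

\section{Primer on the dynamic Laplacian}\label{sec:primer}

Let $M$ be a compact, connected smooth manifold of dimension $r\ge2$, with smooth and possibly empty boundary. Let $\mu$ be a probability measure on $M$ with smooth positive density. The time set $I$ is a finite set or a compact interval, and $dt$ is its uniform probability measure. For $t\in I$, let $T^{(t)}$ be a diffeomorphism from $M$ onto a Riemannian manifold $(M^t,m^t)$, and let $\mu^t$ be the image of $\mu$. When $I$ is an interval, we assume that $g_t=(T^{(t)})^*m^t$ is smooth in $t$. The one-step setting of \cite{FK} has $I=\{0,1\}$, with $T^{(0)}$ the identity.

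Put $\mathcal L_tf=f\circ(T^{(t)})^{-1}$, and let $\triangle_{\mu^t}$ be the weighted Laplacian of $(M^t,m^t,\mu^t)$. The dynamic Laplacian is $\triangle^D=\int_I\mathcal L_t^*\triangle_{\mu^t}\mathcal L_t\,dt$. Following \cite{KK}, define a metric $g$ by $g^{-1}=\int_Ig_t^{-1}\,dt$. Then $-\triangle^D$ is the operator associated with the form
\begin{equation}\label{eq:form}
 \E(f)=\int_I\int_M|\nabla_{g_t}f|_{g_t}^2\,d\mu\,dt=\int_M|\nabla f|^2\,d\mu .
\end{equation}
Unlabelled gradients refer to $g$, and $\|\cdot\|$ is the norm of $L^2(\mu)$.

The domain of the form is $\Hs=H^1(M)$, which gives the Neumann-type boundary condition of \cite{FK}. The results of Sections \ref{sec:iso} and \ref{sec:main} are proved simultaneously for the Dirichlet condition, where $\Hs=H^1_0(M)$. Eigenvalues are repeated according to multiplicity. We always take $k\ge2$, so that $\lambda_k<0$. The letters $C$ and $c$ denote positive universal constants, which may change from line to line.

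\section{The dynamic isoperimetric problem for $k$ sets}\label{sec:iso}

Call a nonempty open set $A\subset M$ \emph{admissible} if its relative boundary $\partial A$ is a smooth hypersurface transverse to $\partial M$. In the Dirichlet case we also require $\overline A\cap\partial M=\emptyset$. Let $\mu^t_{r-1}$ denote weighted hypersurface measure on $M^t$, and put
\[
 \Per(A)=\int_I\mu^t_{r-1}(T^{(t)}\partial A)\,dt .
\]
Functions are called \emph{disjoint} if the product of any two of them vanishes almost everywhere. The \emph{Rayleigh quotient} of $\psi$ is $\E(\psi)/\|\psi\|^2$.

\begin{definition}
The $k$th dynamic Cheeger constant and the $k$th dynamic packing energy are
\[
 \hD_k=\inf_{A_1,\dots,A_k}\max_j\frac{\Per(A_j)}{\mu(A_j)},\qquad
 \Lambda_k^D=\inf_{\psi_1,\dots,\psi_k}\max_j\frac{\E(\psi_j)}{\|\psi_j\|^2}.
\]
The infima run over pairwise disjoint admissible sets and over disjoint nonzero functions in $\Hs$, respectively.
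\end{definition}

The sets need not cover $M$. In the Neumann case, $\hD_2$ is the dynamic Cheeger constant of \cite{FK}.

\begin{proposition}\label{prop:coarea}
One has $-\lambda_k\le\Lambda_k^D$ and $\hD_k\le2\sqrt{\Lambda_k^D}$.
\end{proposition}

\begin{proof}
Disjoint functions are orthogonal in $L^2$ and for $\E$, so the min--max principle gives the first inequality.

For the second, take disjoint $\psi_j$, which we may assume nonnegative. Put $w_j=e^{\epsilon\triangle^D}(\psi_j-\sum_{i\ne j}\psi_i)$. These functions are smooth, and $w_i+w_j\le0$ for $i\ne j$. Thus the functions $v_j=(w_j)_+$ are disjoint, and $v_j\to\psi_j$ in $\Hs$ as $\epsilon\to0$. By Sard's theorem, $\{v_j^2>s\}$ is admissible or empty for almost every $s>0$. The co-area formula for each $g_t$, followed by Cauchy--Schwarz, gives
\[
 \int_0^\infty\Per(\{v_j^2>s\})\,ds=\int_I\int_M|\nabla_{g_t}v_j^2|_{g_t}\,d\mu\,dt\le2\|v_j\|\,\E(v_j)^{1/2}.
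\]
Since $\int_0^\infty\mu(\{v_j^2>s\})\,ds=\|v_j\|^2$, some admissible superlevel set has ratio at most $2\E(v_j)^{1/2}/\|v_j\|$. Let $\epsilon\to0$.
\end{proof}

\section{Higher-order dynamic Cheeger inequalities}\label{sec:main}

We begin with the bound that holds without further hypotheses.

\begin{theorem}\label{thm:gen}
For every $k$,
\[
 \Lambda_k^D\le C\log(k+1)\,(-\lambda_k),\qquad \hD_k\le C\sqrt{-\lambda_k\log(k+1)}.
\]
\end{theorem}
\begin{proof}
See Appendix \ref{app:gen}.
\end{proof}

The second inequality is the manifold counterpart of Li's theorem \cite{Li}. The first is stronger. For disjoint functions on graphs, \cite{LOT} gives a factor $k^6$, and earlier work of Li, discussed in \cite{Li}, gives a polylogarithmic factor.

\subsection{Two-dimensional dynamics}

When $r=2$, let $\widehat M$ be the closed surface obtained by capping each boundary circle with a disc. The \emph{Euler genus} of $M$ is $\gamma=\dim H_1(\widehat M;\mathbb Z_2)$. It is $0$ for the sphere, the cylinder, and planar domains with any number of holes. It is $2$ for the torus.

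\begin{theorem}[Dynamic Cheeger inequality on surfaces]\label{thm:surf}
If $M$ is a surface of Euler genus $\gamma$, then for every $k$,
\[
 -\lambda_k\le\Lambda_k^D\le C\log(2+\gamma)\,(-\lambda_k),\qquad \hD_k\le C\sqrt{-\lambda_k\log(2+\gamma)}.
\]
\end{theorem}
\begin{proof}
See Appendix \ref{app:surf}.
\end{proof}

The constant does not depend on the curvature, the weight, the duration of the dynamics, or the amount of stretching.

\begin{remark}
For a smooth bounded planar domain with the Dirichlet condition and no dynamics, $\Lambda_k^D$ is the energy of a spectral minimal $k$-partition \cite{HHT}. Theorem \ref{thm:surf} says that this energy is within a universal factor of the $k$th eigenvalue, for all such domains and all $k$.
\end{remark}

\subsection{Spectral gaps and the number of coherent sets}

For $\eta>0$, let
\[
 N_k(\eta)=\#\{i>k:\ \lambda_i/\lambda_k<2+\eta\}.
\]
The next theorem shows that the loss is controlled by the number of eigenvalues just beyond $\lambda_k$.

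\begin{theorem}[Eigengap theorem]\label{thm:gap}
For each $\eta\in(0,1]$ there is a constant $C_\eta$, depending only on $\eta$, such that in every dimension and for every $k$,
\[
 \Lambda_k^D\le C_\eta\log(2+N_k(\eta))\,(-\lambda_k),\qquad \hD_k\le C_\eta\sqrt{-\lambda_k\log(2+N_k(\eta))}.
\]
In particular, \eqref{eq:intro2} holds.
\end{theorem}
\begin{proof}
See Appendix \ref{app:gap}.
\end{proof}

\section{Examples}\label{sec:ex}

In this section the dynamics is the identity and $\Hs=H^1(M)$.

\subsection{Case study 1: a graph inside a manifold}

Let $G$ be a finite, connected, loopless graph with positive edge weights $w_e$. For a vertex set $S$, let $\vol(S)$ be the sum of its weighted degrees and $w(\partial S)$ the weight of the edges leaving it. Let $\varphi_k(G)$ be the minimum of $\max_jw(\partial S_j)/\vol(S_j)$ over $k$ disjoint nonempty vertex sets. Let $\sigma_k(G)$ be the $k$th smallest eigenvalue of the normalised Laplacian. Thickening a graph is a classical way of transferring spectral examples to manifolds \cite{CdV}; we need a version that also controls Cheeger constants.

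\begin{proposition}\label{prop:thick}
If $G$ embeds in the interior of $M$, then there are a metric and a smooth positive probability density on $M$ such that
\[
 -\lambda_k\le C\sigma_k(G)\qquad\text{and}\qquad\varphi_k(G)\le36\,\hD_k
\]
for every $k\ge2$ not exceeding the number of vertices.
\end{proposition}
\begin{proof}
See Appendix \ref{app:thick}.
\end{proof}

Combining this with Theorem \ref{thm:surf} replaces $\sigma_{2k}$ by $\sigma_k$ in the planar inequality of \cite{LOT}.

\begin{corollary}
If $G$ embeds in a surface of Euler genus $\gamma$, then $\varphi_k(G)\le C\sqrt{\sigma_k(G)\log(2+\gamma)}$. In particular, $\varphi_k(G)\le C\sqrt{\sigma_k(G)}$ for every weighted planar graph and every $k$.
\end{corollary}

Let $C_k(M)$ be the supremum of $\hD_k/\sqrt{-\lambda_k}$ over all weights, metrics and dynamics on $M$.

\begin{corollary}\label{cor:dich}
The sequence $C_k(M)$ is bounded if and only if $r=2$. More precisely:
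\begin{enumerate}
\item If $r\ge3$, then $c\sqrt{\log k}\le C_k(M)\le C\sqrt{\log k}$ for all $k\ge3$.
\item If $r=2$, then $\sup_kC_k(M)\le C\sqrt{\log(2+\gamma)}$. If also $\gamma\ge64$, then $\sup_kC_k(M)\ge c\sqrt{\log\log\gamma}$.
\end{enumerate}
\end{corollary}

\begin{proof}
The upper bounds are Theorems \ref{thm:gen} and \ref{thm:surf}. For every $k\ge3$, the noisy hypercube on $\{0,1\}^k$ satisfies $\varphi_k\ge c\sqrt{\sigma_k\log k}$; see \cite[Section 4.4]{LOT} and the sharpness section of \cite{Li}. Its loops all have the same weight and its degrees are equal. Deleting the loops therefore multiplies $\varphi_k$ and $\sigma_k$ by the same factor greater than one, which preserves the inequality. The resulting graph embeds in every manifold of dimension at least three. Using one handle per edge, it also embeds in every surface with $\gamma\ge4^k$. Apply Proposition \ref{prop:thick}.
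\end{proof}

\subsection{Case study 2: round spheres}

Let $M$ be the unit sphere $S^r$ with its uniform measure, and take $k=r+2$. Then $-\lambda_k=r$ and $-\lambda_{k+1}=2(r+1)$, so $\lambda_{k+1}/\lambda_k>2$. The Ricci curvature is $r-1$, so the Bakry--Ledoux isoperimetric inequality \cite{BL} gives
\[
 \Per(A)\ge c\sqrt{r-1}\;\mu(A)\sqrt{\log(1/\mu(A))}\qquad\text{when }\mu(A)\le\tfrac12 .
\]
One of any $k$ disjoint sets has measure at most $1/k$. Hence $\hD_k\ge c\sqrt{-\lambda_k\log k}$. Letting $r\to\infty$ shows that \eqref{eq:intro2} fails for $\eta=0$.

For $\eta\in(0,1]$ and $r>2/\eta$ one has $N_k(\eta)=r(r+3)/2$. The logarithm in Theorem \ref{thm:gap} therefore has the correct order as well.

\section{Conclusions}

The dynamic Cheeger inequality extends to exactly $k$ sets, with a constant independent of $k$, on every surface. It does so in every dimension when the ratio $\lambda_{k+1}/\lambda_k$ exceeds $2$ by a fixed amount. The restrictions on the dimension and on the ratio are both sharp.

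We have not determined the best dependence on the genus, which Corollary \ref{cor:dich} places between $\sqrt{\log\log\gamma}$ and $\sqrt{\log\gamma}$. Our constants are large and have not been optimised. The theorems assert that good sets exist; they do not analyse a particular clustering algorithm.

\section*{Appendix}
\appendix

In Appendices \ref{app:res}--\ref{app:gap} we fix $k$ and rescale the metrics so that $-\lambda_k=1$. By Proposition \ref{prop:coarea}, it suffices to bound $\Lambda_k^D$ from above. Let $V$ be the span of the first $k$ eigenfunctions and $\Pi$ the orthogonal projection onto $V$. Thus $\E(f)\le\|f\|^2$ on $V$.

Let $p(b)$ be the largest number of disjoint nonzero functions in $\Hs$ with Rayleigh quotient at most $b$. It is finite by the min--max principle, and $p(b)\ge k$ implies $\Lambda_k^D\le b$. Norms and energies of vector-valued functions are sums over coordinates.

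\section{Resolvents and disjoint functions}\label{app:res}

For $s>0$ let $R_s=s(s-\triangle^D)^{-1}$. This operator has a symmetric nonnegative kernel with respect to $\mu$, and $R_s\one\le1$. Put
\begin{equation}\label{eq:Q}
 Q_s(f)=s\langle f,f-R_sf\rangle=\frac s2\iint(f(x)-f(y))^2R_s(x,y)\,d\mu\,d\mu+s\int f^2(1-R_s\one)\,d\mu .
\end{equation}
An eigenvalue $x$ of $-\triangle^D$ corresponds to the eigenvalue $sx/(s+x)$ of $Q_s$. The spectral theorem gives
\[
 Q_s(f)\le\E(f),\qquad Q_s(f)\le s\|f\|^2,\qquad \E(R_sf)\le\tfrac s4\|f\|^2 .
\]
Call a set $A$ of positive measure \emph{$s$-stable} if $\int_AR_s\one_A\,d\mu\ge\frac{15}{16}\mu(A)$.

\begin{lemma}\label{lem:res}
Let $A_1,\dots,A_n$ be disjoint measurable sets and put $u_j=R_s\one_{A_j}$.
\begin{enumerate}
\item One has $u_j\ge0$ and $\sum_ju_j\le1$. For every $f\in\Hs$,
\begin{equation}\label{eq:cacc}
 \sum_j\int f^2|\nabla u_j|^2\,d\mu\le4\E(f)+2s\|f\|^2 .
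\end{equation}
\item If the $A_j$ are $s$-stable, then the functions $(u_j-\frac78)_+$ are disjoint, have squared norms at least $\mu(A_j)/256$, and have Rayleigh quotients at most $64s$.
\end{enumerate}
Conversely, for each $b>0$ there are $p(b)$ disjoint $s$-stable sets with $s=2^{10}b$.
\end{lemma}

\begin{proof}
The first two claims of part 1 follow from the properties of the kernel. For bounded $f$, test the equation $-\triangle^Du_j=s(\one_{A_j}-u_j)$ against $f^2u_j$. This gives
\[
 \int f^2|\nabla u_j|^2\le s\int f^2u_j-2\int fu_j\,\nabla f\cdot\nabla u_j
 \le s\int f^2u_j+\frac12\int f^2|\nabla u_j|^2+2\int u_j^2|\nabla f|^2 .
\]
Absorb the middle term and sum over $j$. Truncation extends \eqref{eq:cacc} to all $f\in\Hs$.

In part 2, disjointness follows from $\sum_ju_j\le1$. We have $\int_{A_j}(u_j-\frac78)\,d\mu\ge\mu(A_j)/16$, so Cauchy--Schwarz gives the bound on the norm. The energy is at most $\E(u_j)\le s\mu(A_j)/4$.

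For the converse, let $\psi\ge0$ satisfy $\|\psi\|=1$ and $\E(\psi)\le b$. Write $A_z=\{\psi^2>z\}$. Using $\min(\alpha^2,\beta^2)\ge\alpha\beta-\alpha|\alpha-\beta|$ for $\alpha,\beta\ge0$, then Cauchy--Schwarz and \eqref{eq:Q}, we obtain
\[
 \int_0^\infty\langle\one_{A_z},R_s\one_{A_z}\rangle\,dz=\iint\min(\psi(x)^2,\psi(y)^2)R_s(x,y)\,d\mu\,d\mu\ge1-\frac bs-\sqrt{\frac{2b}s}>\frac{15}{16}.
\]
Since $\int_0^\infty\mu(A_z)\,dz=1$, some $A_z$ is $s$-stable. Apply this to the absolute value of each of $p(b)$ disjoint functions.
\end{proof}

\section{Enlarging a disjoint family}\label{app:grow}

We first extract from a largest disjoint family those members that cannot be split in two. Functions of low energy are nearly constant on the cores of these members. Write $f_B$ for the mean of $f$ on $B$.

\begin{proposition}\label{prop:core}
There is a universal constant $C_0$ with the following property. For $b>0$ and $K\ge C_0$, there are an integer $q$ with
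\begin{equation}\label{eq:q}
 2p(b)-p(Kb)\le q\le p(b)
\end{equation}
and disjoint sets $B_1,\dots,B_q$ of positive measure such that, with $U=M\setminus\bigcup_jB_j$:
\begin{enumerate}
\item For every $f\in\Hs$,
\[
 \sum_j\int_{B_j}|f-f_{B_j}|^2\,d\mu\le\frac{C_0}K\Bigl(\|f\|^2+\frac{\E(f)}b\Bigr).
\]
\item There is a function $\chi:M\to[0,1]$, equal to $1$ on $U$, such that $\chi f\in\Hs$ and $\E(\chi f)\le C_0(\E(f)+b\|f\|^2)$ for all $f\in\Hs$. There are $q$ disjoint nonzero functions with Rayleigh quotient at most $C_0b$ that vanish wherever $\chi>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $s=2^{10}b$ and $p(b)$ disjoint $s$-stable sets $A_j$, with $u_j$ as in Lemma \ref{lem:res}. The sets $\Omega_j=\{u_j>\frac12\}$ are disjoint. Say that $j$ \emph{splits} if there are two disjoint nonzero functions in $\Hs$ that vanish outside $\Omega_j$ and have Rayleigh quotients at most $Kb$.

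Let $1,\dots,q$ be the indices that do not split. For each of them, $(u_j-\frac78)_+$ vanishes outside $\Omega_j$ and has Rayleigh quotient at most $2^{16}b$. Taking $C_0\ge2^{16}$, we obtain $p(Kb)\ge q+2(p(b)-q)$, which proves \eqref{eq:q}.

Define
\[
 B_j=\{u_j>\tfrac34\},\qquad \chi_j=\min\{1,4(u_j-\tfrac12)_+\},\qquad \chi=1-\sum_{j\le q}\min\{1,8(u_j-\tfrac34)_+\}.
\]
Part 2 follows from \eqref{eq:cacc}, using the functions $(u_j-\frac78)_+$ for $j\le q$. Lemma \ref{lem:res} also gives
\begin{equation}\label{eq:chij}
 \E(\chi_j)\le Cb\|\chi_j\|^2,\qquad \sum_j\E(\chi_jf)\le C(\E(f)+b\|f\|^2).
\end{equation}

For part 1, fix $j\le q$ and $f\in\Hs$. By continuity, there is a real number $a$ such that $v=\chi_j(f-a)$ satisfies $\|v_+\|=\|v_-\|$. Since $j$ does not split, one of $v_\pm$ satisfies $\E(v_\pm)\ge Kb\|v_\pm\|^2$. Hence $Kb\|v\|^2\le2\E(v)$.

According to the sign of $a$, one of $v_\pm$ is at most $|\chi_jf|$ pointwise. Thus $\|v\|\le\sqrt2\|\chi_jf\|$, and so $|a|\,\|\chi_j\|\le3\|\chi_jf\|$. As $\chi_j=1$ on $B_j$, the first inequality in \eqref{eq:chij} yields
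\[
 \int_{B_j}|f-f_{B_j}|^2\,d\mu\le\|v\|^2\le\frac{4}{Kb}\bigl(\E(\chi_jf)+a^2\E(\chi_j)\bigr)\le\frac C{Kb}\bigl(\E(\chi_jf)+b\|\chi_jf\|^2\bigr).
\]
Sum over $j$ and use the second inequality in \eqref{eq:chij}.
\end{proof}

New disjoint functions will be obtained from overlapping families of the following kind.

\begin{definition}
Let $0<\theta\le1$. A \emph{$(\theta,n,b)$-family on $U$} is a measurable family of nonnegative functions $\psi_\omega\in\Hs$, indexed by a finite measure space with measure $\pi$, such that $\|\psi_\omega\|\le1$ and
\[
 \Bigl\|\int\psi_\omega\,d\pi\Bigr\|^2\le n,\quad \int\|\psi_\omega\|^2d\pi\le n,\quad \int\E(\psi_\omega)\,d\pi\le bn,\quad \int\|\one_U\psi_\omega\|^2d\pi\ge\theta n .
\]
\end{definition}

The conditions persist if $\theta$ is decreased or $b$ is increased.

\begin{lemma}\label{lem:round}
In the setting of Proposition \ref{prop:core}, if there is a $(\theta,n,b)$-family on $U$, then
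\[
 p(16C_0b/\theta)\ge q+\theta^2n/16 .
\]
\end{lemma}

\begin{proof}
Take a Poisson process of indices $\omega_i$ with intensity $\theta\pi/4$. Put
\[
 \phi_i=\chi\psi_{\omega_i},\qquad \tilde\phi_i=\bigl(\phi_i-\max_{j\ne i}\phi_j\bigr)_+,
\]
where an empty maximum is $0$. The $\tilde\phi_i$ are disjoint, have norm at most $1$, and vanish where $\chi=0$. At each point only the two largest $\phi_i$ contribute to their gradients. Thus, almost everywhere,
\[
 \tilde\phi_i^2\ge\phi_i^2-2\phi_i\sum_{j\ne i}\phi_j,\qquad \sum_i|\nabla\tilde\phi_i|^2\le2\sum_i|\nabla\phi_i|^2 .
\]
Proposition \ref{prop:core} gives $\int\E(\chi\psi_\omega)\,d\pi\le2C_0bn$. The first and second moment formulas for a Poisson process now give
\[
 \mathbb E\sum_i\|\tilde\phi_i\|^2\ge\frac{\theta^2n}4-2\Bigl(\frac\theta4\Bigr)^2n=\frac{\theta^2n}8,\qquad \mathbb E\sum_i\E(\tilde\phi_i)\le\theta C_0bn .
\]
With $b'=16C_0b/\theta$, some outcome therefore satisfies
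\[
 \sum_i\bigl(\|\tilde\phi_i\|^2-\E(\tilde\phi_i)/b'\bigr)\ge\theta^2n/16 .
\]
Each term is at most $1$, so at least $\theta^2n/16$ terms are positive. Add the corresponding functions to the $q$ functions of Proposition \ref{prop:core}.
\end{proof}

Define the \emph{initial shortfall}
\[
 \delta=k-p(2^{11}).
\]
If $\delta\le0$, then $\Lambda_k^D\le2^{11}$ and all three theorems hold. From now on we assume $\delta\ge1$.

\begin{lemma}\label{lem:iter}
Let $0<\theta\le1$, $K\ge16C_0/\theta$ and $b_*\ge2^{11}$. Suppose that, for every $b\ge b_*$ with $p(b)<k$, the set $U$ of Proposition \ref{prop:core} carries a $(\theta,n,b)$-family with $n\ge\theta\delta$. Then $\Lambda_k^D\le K^{\lceil32/\theta^3\rceil}b_*$.
\end{lemma}

\begin{proof}
For such $b$, Lemma \ref{lem:round} and \eqref{eq:q} give $p(Kb)\ge2p(b)-p(Kb)+\theta^3\delta/16$. That is,
\[
 p(Kb)\ge p(b)+\theta^3\delta/32 .
\]
Since $p(b_*)\ge k-\delta$, the count reaches $k$ after at most $\lceil32/\theta^3\rceil$ steps.
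\end{proof}

It remains to construct the families. Fix $b\ge2^{11}$ with $p(b)<k$, and take $q$, $B_j$ and $U$ from Proposition \ref{prop:core}. Let $e_j=\one_{B_j}/\sqrt{\mu(B_j)}$, and let $P$ be the orthogonal projection onto the span of the $e_j$. Part 1 of that proposition gives
\begin{equation}\label{eq:poinc}
 \|\one_{M\setminus U}f\|^2-\|Pf\|^2=\|\one_{M\setminus U}f-Pf\|^2\le\frac{2C_0}K\|f\|^2\qquad(f\in V).
\end{equation}
For a parameter $0<\alpha\le\frac1{32}$, put
\[
 J=\{j\le q:\|\Pi e_j\|^2<1-\alpha\},\qquad n_*=k-q+|J| .
\]
If $j\notin J$, then $\langle e_j,R_{32}e_j\rangle\ge\frac{31}{32}\cdot\frac{32}{33}\ge\frac{15}{16}$, so $B_j$ is $32$-stable. Lemma \ref{lem:res} then gives $q-|J|\le p(2^{11})$. Together with $q<k$, this shows
\begin{equation}\label{eq:nstar}
 n_*\ge\delta,\qquad n_*\ge|J| .
\end{equation}
The first inequality is what allows each round to gain a fixed fraction of $\delta$, however close $q$ is to $k$.

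\begin{lemma}\label{lem:W}
If $K\ge2^8C_0$, there is a subspace $W\subset V$ of dimension $\lceil\delta/64\rceil$ such that $\|\one_Uf\|^2\ge\|f\|^2/128$ for all $f\in W$.
\end{lemma}

\begin{proof}
Take $\alpha=\frac1{32}$. The functions in $V$ orthogonal to all $e_j$ with $j\notin J$ form a space of dimension at least $n_*$. On this space, the form $\|Pf\|^2$ has trace at most
\[
 \sum_{j\in J}\|\Pi e_j\|^2\le(1-\alpha)n_*\le(1-\alpha/2)^2n_* .
\]
So at most $(1-\alpha/2)n_*$ of its eigenvalues exceed $1-\alpha/2$. Hence $\|Pf\|^2\le\frac{63}{64}\|f\|^2$ on a subspace of dimension at least $n_*/64\ge\delta/64$. Apply \eqref{eq:poinc}.
\end{proof}

For any subspace $W\subset V$ with orthonormal basis $f_1,\dots,f_n$, we write
\[
 F=(f_1,\dots,f_n),\qquad\rho=|F|,\qquad\bar F=F/\rho,\qquad d\nu=\rho^2d\mu .
\]
Where $\rho=0$, let $\bar F$ be any fixed unit vector. Then
\begin{equation}\label{eq:emb}
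 \nu(M)=n,\qquad\int\langle\bar F,v\rangle^2d\nu=|v|^2\quad(v\in\mathbb R^n),\qquad\int|\nabla F|^2d\mu\le n .
\end{equation}
On $\{\rho>0\}$ we have $|\nabla F|^2=|\nabla\rho|^2+\rho^2|\nabla\bar F|^2$. A Lipschitz function of $F$ that vanishes at the origin belongs to $\Hs$, and its gradient vanishes almost everywhere on $\{\rho=0\}$.

\section{The proof of Theorem \ref{thm:gen}}\label{app:gen}

Since $\delta\le k$, it suffices to prove
\begin{equation}\label{eq:logdelta}
 \Lambda_k^D\le C\log(2+\delta).
\end{equation}
Take $W$ from Lemma \ref{lem:W}, so that $n=\lceil\delta/64\rceil$ and $\nu(U)\ge n/128$.

Let $X$ be a standard Gaussian vector in $\mathbb R^n$ and put $Z_x=\langle X,\bar F(x)\rangle$. Set
\[
 \tau^2=12\log(n+1),\qquad\beta=\mathbb P(Z_x>\tau),\qquad\vartheta(z)=\min\{1,\tau(z-\tau)_+\}.
\]
The standard Gaussian tail estimates give $\beta\ge c\tau^{-1}e^{-\tau^2/2}$ and $\mathbb P(Z_x>\tau+1/\tau)\ge c\beta$. Define $\psi_X(x)=\rho(x)\vartheta(Z_x)$, and let $\pi$ be the law of $X$ divided by $\beta$. Pointwise,
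\begin{equation}\label{eq:g1}
 \int\psi_X\,d\pi\le\rho,\qquad c\rho^2\le\int\psi_X^2\,d\pi\le\rho^2 .
\end{equation}
The derivatives of $\bar F$ are orthogonal to $\bar F$. Hence $\nabla Z_x$ is centred and independent of $Z_x$, and $\mathbb E|\nabla Z_x|^2=|\nabla\bar F|^2$. It follows that
\begin{equation}\label{eq:g2}
 \int|\nabla\psi_X|^2\,d\pi\le|\nabla\rho|^2+\tau^2\rho^2|\nabla\bar F|^2\le\tau^2|\nabla F|^2 .
\end{equation}

Next we control the norms. For each $x$, \eqref{eq:emb} shows that the points $y$ with $\langle\bar F(x),\bar F(y)\rangle>\frac12$ have $\nu$-measure at most $4$. For all other $y$, the variance of $Z_x+Z_y$ is at most $3$, so
\[
 \beta^{-1}\mathbb P(Z_x>\tau,\ Z_y>\tau)\le\beta^{-1}e^{-2\tau^2/3}\le C\tau e^{-\tau^2/6}\le C/n .
\]
Therefore
\[
 \int\|\psi_X\|^4\,d\pi\le\iint\beta^{-1}\mathbb P(Z_x>\tau,\ Z_y>\tau)\,d\nu\,d\nu\le Cn .
\]

Discard those $X$ with $\|\psi_X\|^2>L$. This lowers $\int\|\one_U\psi_X\|^2d\pi$ by at most $Cn/L$. For a sufficiently large universal $L\ge1$, what remains is at least $cn$, by \eqref{eq:g1}. By \eqref{eq:g1} and \eqref{eq:g2}, the remaining functions $\psi_X/\sqrt L$ form a $(\theta,n,\tau^2)$-family on $U$ with a universal $\theta$. Lemma \ref{lem:iter}, with a universal $K$ and $b_*=\max\{2^{11},\tau^2\}$, proves \eqref{eq:logdelta}. \qed

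\section{The proof of Theorem \ref{thm:surf}}\label{app:surf}

We use the theorem of Klein, Plotkin and Rao \cite{KPR}, as stated in \cite[Section 2.3]{LOT}. There is a universal $\kappa_0\in(0,1]$ such that, for every finite planar graph with positive edge lengths and every $\Delta>0$, there is a random partition of the vertices with two properties. Each part has diameter at most $\Delta$ in the shortest-path metric. For each vertex, the ball of radius $\kappa_0\Delta$ about it lies in a single part with probability at least $\frac12$.

Keep only the vertices for which this last event occurs, and average. We obtain:

\medskip\noindent
(P) \emph{For any nonnegative vertex weights, there are vertex sets of diameter at most $\Delta$, at mutual distances at least $\kappa_0\Delta$, that carry at least half of the weight.}
\medskip

The next lemma shows that genus costs only an additive amount of mass. The choice of cycles in its proof is in the spirit of \cite{EW}.

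\begin{lemma}\label{lem:sep}
There is a universal $\kappa\in(0,\frac12]$ with the following property. Let $S$ be a closed connected Riemannian surface of Euler genus $\gamma$. Let $\nu'$ be a finite Borel measure on $S$ that gives mass at most $8$ to every Borel set of diameter at most $1$. Then there are finitely many Borel sets $E_j$, of diameter at most $\frac12$ and at mutual distances at least $\kappa$, with
\[
 \sum_j\nu'(E_j)\ge\tfrac14\bigl(\nu'(S)-8\gamma\bigr).
\]
\end{lemma}

\begin{proof}
Put $a=\frac1{20}$ and $\epsilon=\kappa_0a/8$. Choose a finite $\epsilon$-net and join each pair of net points by a minimising geodesic. Two such segments meet in a common subsegment or in at most two points. Their union is therefore a finite connected graph $\Gamma$ embedded in $S$. Subdivide it so that all edges have length at most $\epsilon$. Distances in $\Gamma$ dominate those in $S$, with equality for net points. Push $\nu'$ forward by a Borel nearest-point map onto the net to obtain vertex weights.

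Fix a root and a shortest-path tree. Let $\hgt(v)$ be the distance in $\Gamma$ from $v$ to the root. For an edge $e$ outside the tree, let $\hgt(e)$ be the larger height of its endpoints, and let $z_e$ be its fundamental cycle. Examine these edges in order of increasing height. Select $e$ if the class of $z_e$ in $H_1(S;\mathbb Z_2)$ is not in the span of the classes already selected. At most $\gamma$ edges are selected.

For each selected edge $e$, mark the vertices of $z_e$ with height at least $\hgt(e)-2a$. These lie within $2a$ of an endpoint of $e$. Their $a$-neighbourhood in $\Gamma$ thus has a preimage in $S$ of diameter at most $6a+3\epsilon<1$, and so has weight at most $8$. Set the weight of every vertex within distance $a$ of a marked vertex to zero. The total loss is at most $8\gamma$.

For each integer $i$, let $\Gamma_i$ be the subgraph induced by the unmarked vertices with height in $[(i-\frac12)a,(i+\frac32)a)$. We claim that $\Gamma_i$ is planar. A cycle in $\Gamma_i$ is the sum of the fundamental cycles of its edges outside the tree. It is therefore homologous to a sum of selected cycles $z_e$ with $\hgt(e)<(i+\frac32)a$. Each such $z_e$ is disjoint from $\Gamma_i$, because all its vertices of height at least $(i-\frac12)a$ are marked. Hence any two cycles of $\Gamma_i$, including a cycle and itself, have intersection number zero modulo $2$. A regular neighbourhood of $\Gamma_i$ then has no handle and no cross-cap, which proves the claim.

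Consider the layers $Y_i=\{v:ia\le\hgt(v)<(i+1)a\}$. Keep either the even or the odd layers, whichever have more weight. For each layer kept, apply (P) to $\Gamma_i$, with $\Delta=a/2$ and with the weights restricted to $Y_i$. Retain only vertices of $Y_i$ with positive weight. The resulting sets consist of net points and have total weight at least $(\nu'(S)-8\gamma)/4$.

A path in $\Gamma$ of length less than $a/2$ that starts at a retained vertex of $Y_i$ stays in $\Gamma_i$. So sets from the same layer are at least $\kappa_0a/2$ apart in $\Gamma$. Sets from different layers are at least $a$ apart. These bounds also hold in $S$, since the vertices are net points. Let $E_j$ be the preimages of these sets under the nearest-point map, and take $\kappa=\kappa_0a/4$.
\end{proof}

If $\delta\le2^{17}\gamma$, the theorem follows from \eqref{eq:logdelta}. Otherwise take $W$ from Lemma \ref{lem:W}. Its dimension $n$ is at least $2^{11}\gamma$, and $\nu(U)\ge n/128$.

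Define the smooth unit vector field
\[
 \widehat F=\frac{(F,1)}{\sqrt{1+\rho^2}}\in\mathbb R^{n+1},\qquad\text{so that}\qquad|\nabla\widehat F|^2\le\frac{|\nabla F|^2}{1+\rho^2}.
\]
Extend $\widehat F$ as a smooth map into $\mathbb R^{n+1}$, and $g$ as a smooth metric, to the closed surface $\widehat M$. Give $\widehat M$ the metric $g+\widehat F^*(\text{Euclidean})$, with distance $d$. Then $\widehat F$ is $1$-Lipschitz for $d$.

Suppose $E$ has $d$-diameter at most $1$ and $x_0\in E\cap M$. Then $\langle\widehat F,\widehat F(x_0)\rangle\ge\frac12$ on $E\cap M$. Since $\mu$ is a probability measure,
\[
 \nu(E)\le\int_{E\cap M}(1+\rho^2)\,d\mu\le4\int_M\langle(F,1),\widehat F(x_0)\rangle^2\,d\mu\le8 .
\]
So Lemma \ref{lem:sep} applies to the restriction of $\nu$ to $U$. It gives sets $E_j$ with
\[
 \sum_j\nu(E_j\cap U)\ge\frac14\Bigl(\frac n{128}-8\gamma\Bigr)\ge\frac n{1024}.
\]

The functions $\zeta_j=(1-2d(\cdot,E_j)/\kappa)_+$ are disjoint, and their supports have diameter at most $1$. On $M$ they satisfy $|\nabla\zeta_j|^2\le4\kappa^{-2}(1+|\nabla\widehat F|^2)$. Hence $\|\rho\zeta_j\|^2\le8$, $\sum_j\rho\zeta_j\le\rho$, and
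\[
 \sum_j\E(\rho\zeta_j)\le2\int|\nabla\rho|^2\,d\mu+8\kappa^{-2}\int\bigl(\rho^2+|\nabla F|^2\bigr)\,d\mu\le Cn .
\]
With counting measure, the functions $\rho\zeta_j/\sqrt8$ form a $(2^{-13},n,C)$-family on $U$. Lemma \ref{lem:iter} gives $\Lambda_k^D\le C$. \qed

\section{The proof of Theorem \ref{thm:gap}}\label{app:gap}

Write $N=N_k(\eta)$. We choose parameters depending only on $\eta$. Put
\[
 s=18/\eta,\qquad\alpha=\eta^2/144,\qquad R=R_s,\qquad Q=Q_s .
\]
Choose $\epsilon\in(0,1)$ so small that
\begin{equation}\label{eq:eps}
 1-\epsilon^2-\frac{2(1+\epsilon\sqrt s)^2}{2+3\eta/8}\ge\frac\eta{10}.
\end{equation}
This is possible because the left side is at least $3\eta/19$ when $\epsilon=0$. Finally, put $\xi=\alpha\epsilon^2/8$ and require $K\ge2C_0/\xi$.

If $N>\xi\delta/16$, the theorem follows from \eqref{eq:logdelta}. We therefore assume $N\le\xi\delta/16$, and hence $N\le\xi n_*/16$ by \eqref{eq:nstar}. We will construct a $(\theta,n,s)$-family on $U$ with $n\ge\alpha\delta/2$, where $\theta>0$ depends only on $\eta$ and not on $K$. Lemma \ref{lem:iter} then gives $\Lambda_k^D\le C_\eta$.

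There are two cases, according to whether or not
\begin{equation}\label{eq:case}
 \sum_{j\in J}\|\one_U\Pi e_j\|^2\ge\xi n_* .
\end{equation}

\subsection{The case in which \eqref{eq:case} holds}

Let $\Phi_0:[0,1]\to[0,1]$ be continuous, equal to $0$ on $[0,\frac s{s+2}]$ and equal to $1$ on $[\frac s{s+1},1]$. Choose a polynomial $\Phi(z)=\sum_{l\ge1}c_lz^l$ that is uniformly within $\sqrt\xi/4$ of $\Phi_0$. This choice depends only on $\eta$.

The operator $\Phi_0(R)-\Pi$ has norm at most $1$ and rank at most $N$. Thus $\sum_j\|(\Phi_0(R)-\Pi)e_j\|^2\le N$. By Minkowski's inequality and $|J|\le n_*$,
\[
 \sqrt{\xi n_*}\le\sqrt N+\tfrac14\sqrt{\xi n_*}+\sum_{l\ge1}|c_l|\Bigl(\sum_{j\in J}\|\one_UR^le_j\|^2\Bigr)^{1/2}.
\]
Since $\sqrt N\le\frac14\sqrt{\xi n_*}$, some $l\ge1$ satisfies $\sum_{j\in J}\|\one_UR^le_j\|^2\ge\theta n_*$, with $\theta$ depending only on $\eta$.

The functions $R^le_j$ are nonnegative, have norm at most $1$, and have energy at most $s/4$. Moreover $\|\sum_{j\in J}R^le_j\|^2\le|J|\le n_*$. With counting measure on $J$, they form a $(\theta,n_*,s)$-family on $U$.

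\subsection{The case in which \eqref{eq:case} fails}

\emph{Step 1: a large subspace of $V$ is concentrated on $U$.}
Let $\mathcal G=P\Pi P$, acting on the span of $e_1,\dots,e_q$. By \eqref{eq:poinc},
\[
 \langle e_j,(\mathcal G-\mathcal G^2)e_j\rangle=\|(1-P)\Pi e_j\|^2\le\|\one_U\Pi e_j\|^2+\xi .
\]
Let $P_0$ be the spectral projection of $\mathcal G$ for $[0,\epsilon^2/2]$. Since $0\le\mathcal G\le1$, we have $1-\mathcal G\le P_0+2\epsilon^{-2}(\mathcal G-\mathcal G^2)$. Sum the diagonal entries over $j\in J$ to obtain
\[
 \alpha|J|\le\rank P_0+4\epsilon^{-2}\xi n_*=\rank P_0+\alpha n_*/2 .
\]
The operator $\Pi P\Pi$ on $V$ has the same nonzero eigenvalues as $\mathcal G$. Its spectral subspace $W$ for $[0,\epsilon^2/2]$ therefore has dimension
\begin{equation}\label{eq:dimW}
 n=k-q+\rank P_0\ge k-q+\alpha|J|-\alpha n_*/2\ge\alpha n_*/2 .
\end{equation}
By \eqref{eq:poinc}, $\|\one_{M\setminus U}f\|\le\epsilon\|f\|$ for $f\in W$. From here on, $F$, $\rho$, $\bar F$ and $\nu$ refer to this subspace. The triangle inequality for $Q^{1/2}$ gives
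\begin{equation}\label{eq:FU}
 \|\one_UF\|^2\ge(1-\epsilon^2)n,\qquad Q(\one_UF)\le(1+\epsilon\sqrt s)^2n .
\end{equation}

\emph{Step 2: the gap limits the low spectrum on $U$.}
For $v\in L^2(U)$, extended by zero, define
\[
 Q'(v)=\frac s2\iint_{U\times U}(v(x)-v(y))^2R(x,y)\,d\mu\,d\mu+2s\int_Uv^2(1-R\one_U)\,d\mu .
\]
By \eqref{eq:Q}, $Q(v)$ is the same expression with $s$ in place of $2s$ in the last term.

Let $f=v+\sum_{j\notin J}a_je_j$. In \eqref{eq:Q}, use $(f(x)-f(y))^2\le2f(x)^2+2f(y)^2$ whenever $x$ and $y$ lie in different members of the partition $U,B_1,\dots,B_q$. Pairs within one $B_j$ contribute nothing. This gives
\[
 Q(f)\le Q'(v)+2\sum_{j\notin J}a_j^2Q(e_j).
\]
For $j\notin J$ we have $Q(e_j)\le\|\Pi e_j\|^2+s\|(1-\Pi)e_j\|^2\le1+\eta/8$.

Let $Y\subset L^2(U)$ be the spectral subspace of the bounded form $Q'$ for $[0,2+3\eta/8]$. We have shown that $Q(f)\le(2+3\eta/8)\|f\|^2$ on the orthogonal sum of $Y$ and the span of the $e_j$ with $j\notin J$. On the other hand, $sx/(s+x)\ge2+\eta/2$ for $x\ge2+\eta$. So $Q$ has at most $k+N$ eigenvalues below $2+\eta/2$. The min--max principle yields
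\begin{equation}\label{eq:dimY}
 \dim Y\le k+N-(q-|J|)=n_*+N\le2n_* .
\end{equation}

\emph{Step 3: the tensor square at most doubles the energy.}
Put $\Psi=\rho\,\bar F\otimes\bar F$ and $\Theta(x,y)=\langle\bar F(x),\bar F(y)\rangle$. Then $|\Psi|=|F|$, and
\[
 2|F(x)-F(y)|^2-|\Psi(x)-\Psi(y)|^2=(\rho(x)-\rho(y))^2+2\rho(x)\rho(y)(1-\Theta(x,y))^2\ge0 .
\]
Therefore $Q'(\one_U\Psi)\le2Q(\one_UF)$. Let $P_Y$ be the orthogonal projection onto $Y$. By \eqref{eq:FU} and \eqref{eq:eps},
\[
 \|P_Y(\one_U\Psi)\|^2\ge\|\one_U\Psi\|^2-\frac{Q'(\one_U\Psi)}{2+3\eta/8}\ge\frac{\eta n}{10}.
\]
The left side equals $\operatorname{tr}(P_Y\mathcal K)$, where $\mathcal K$ is the operator on $L^2(U)$ with kernel $\langle\Psi(x),\Psi(y)\rangle=\rho(x)\rho(y)\Theta(x,y)^2$. This trace is at most $\sqrt{\dim Y}$ times the Hilbert--Schmidt norm of $\mathcal K$. By \eqref{eq:dimY} and \eqref{eq:dimW},
\begin{equation}\label{eq:cos4}
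 \iint_{U\times U}\Theta^4\,d\nu\,d\nu\ge\frac{\eta^2n^2}{200\,n_*}\ge\frac{\alpha\eta^2}{400}\,n .
\end{equation}

\emph{Step 4: the family.}
Put $\psi_y(x)=\rho(x)\Theta(x,y)^2$ and $\pi=\nu$. By \eqref{eq:emb}, $\|\psi_y\|\le1$ and $\int\psi_y\,d\nu(y)=\rho$. Also $\int\|\psi_y\|^2d\nu(y)\le n$. On $\{\rho>0\}$,
\[
 \nabla\psi_y=2\Theta\,\langle\nabla F,\bar F(y)\rangle-\Theta^2\nabla\rho .
\]
Another use of \eqref{eq:emb} gives
\[
 \int|\nabla\psi_y|^2\,d\nu(y)\le8|\nabla F|^2+2|\nabla\rho|^2\le10|\nabla F|^2 .
\]
Together with \eqref{eq:cos4}, this shows that the $\psi_y$ form an $(\alpha\eta^2/400,\,n,\,10)$-family on $U$. Since $10\le s$ and $n\ge\alpha\delta/2$, the proof is complete. \qed

\section{The proof of Proposition \ref{prop:thick}}\label{app:thick}

Choose disjoint closed balls $B_v$ about the vertices of $G$. Along each edge $e=uv$, choose a tube $T_e\cong[0,5]\times\mathbb D$, where $\mathbb D$ is a closed $(r-1)$-disc and the coordinates are $(z,y)$. Arrange that:
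\begin{itemize}
\item the tubes are pairwise disjoint;
\item the end pieces $\{z\le1\}$ and $\{z\ge4\}$ lie in $B_u$ and $B_v$, respectively;
\item $T_e$ meets $B_u$ only where $z<2$, meets $B_v$ only where $z>3$, and meets no other ball.
\end{itemize}
Fix a metric $g_0$ that is the Euclidean product metric on each tube. Write $dx$ and $|\cdot|$ for its volume.

Let $\beta(y)$ be a smooth probability density compactly supported in the interior of $\mathbb D$. Fix a smooth function $\alpha:[0,5]\to[0,1]$, compactly supported in $(0,5)$ and equal to $1$ on $[1,4]$. Define $\omega=w_e\alpha(z)\beta(y)$ on $T_e$, and $\omega=0$ off the tubes.

For a vertex function $a$, choose a smooth function $f_a$ on $M$, depending linearly on $a$, as follows. It equals $a_v$ on a fixed neighbourhood of $B_v$. On $T_e$ it depends only on $z$, equals $a_u$ for $z\le2$, equals $a_v$ for $z\ge3$, and interpolates between these values with a fixed profile. Let $\beta_0\ge0$ be smooth, equal to $1$ on the balls, and supported in the fixed neighbourhoods.

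For positive constants $C_1$, $L$ and $\epsilon$, put
\[
 h=\omega+\epsilon,\qquad\varsigma=\omega+C_1\epsilon+L\beta_0,\qquad g=(h/\varsigma)^2g_0,\qquad d\mu=h\,dx .
\]
Normalising $\mu$ changes none of the ratios below, so we omit that step. Then
\[
 \Per(A)=\int_{\partial A}\varsigma\,dS_{g_0},\qquad\E(f)=\int\frac{\varsigma^2}h|\nabla f|_{g_0}^2\,dx .
\]

We now fix the constants. By the relative isoperimetric inequality on $(M,g_0)$, choose $C_1$ so that $|A|\le C_1\int_{\partial A}dS_{g_0}$ whenever $A$ fills at most half of some ball. For an admissible set $A$, let
\[
 S=\{v:|A\cap B_v|>|B_v|/2\}.
\]
By the relative isoperimetric inequality in the balls, choose $L\ge\max_ew_e\max\beta$ so large that, for every admissible $A$,
\begin{equation}\label{eq:ends}
 \sum_e\sum_{u\in e}w_e\int_{\text{end piece of }T_e\text{ at }u}|\one_A-\one_S(u)|\,\beta\,dx\le\Per(A).
\end{equation}
Neither $C_1$ nor $L$ depends on $\epsilon$.

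Where $\nabla f_a\ne0$ we have $\beta_0=0$, and so $\varsigma^2/h\le2\omega+2C_1^2\epsilon$. Consequently
\[
 \E(f_a)\le C\sum_{e=uv}w_e(a_u-a_v)^2+O(\epsilon)\sum_va_v^2,\qquad\|f_a\|^2\ge\sum_{e=uv}w_e(a_u^2+a_v^2).
\]
Since $\sigma_2(G)>0$, the min--max principle gives $-\lambda_k\le C\sigma_k(G)$ for all relevant $k$ once $\epsilon$ is small. We also require that $\epsilon|M|$ be at most the least weighted degree.

For the lower bound on $\hD_k$, fix an admissible set $A$. For each endpoint $u$ of an edge $e$, put
\[
 d_{e,u}=\operatorname*{ess\,sup}_z\int_{\mathbb D}|\one_A(z,y)-\one_S(u)|\,\beta(y)\,dy .
\]
We have $\varsigma\ge w_e\beta$ throughout $T_e$. Comparing a cross-section with the end piece along lines of constant $y$ shows that $w_ed_{e,u}$ is at most the corresponding term of \eqref{eq:ends} plus $\int_{\partial A\cap T_e}\varsigma\,dS_{g_0}$. Thus $\sum_e\sum_{u\in e}w_ed_{e,u}\le3\Per(A)$. It follows that
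\[
 w(\partial S)\le3\Per(A),\qquad\int_A\omega\,dx\le5\vol(S)+15\Per(A).
\]
If $S$ is empty, then $\epsilon|A|\le\Per(A)$ by the choice of $C_1$. Otherwise $\epsilon|A|\le\vol(S)$. In both cases,
\[
 \mu(A)\le6\vol(S)+16\Per(A).
\]
If $\Per(A)/\mu(A)\le\frac1{32}$, then $\vol(S)\ge\mu(A)/12$. So $S$ is nonempty and $w(\partial S)/\vol(S)\le36\Per(A)/\mu(A)$. Disjoint sets $A$ give disjoint sets $S$. This proves $\varphi_k(G)\le36\,\hD_k$ when $\hD_k<\frac1{32}$. Otherwise the inequality follows from $\varphi_k(G)\le1$. \qed

\end{document}
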